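\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\BS}{\mathfrak S}
\newcommand{\F}{\mathcal F}
\newcommand{\OO}{\mathcal O}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\lam}{\lambda}
\newcommand{\ex}{\mathbf e}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Cherednik algebras of type $G(r,p,n)$]{The number of finite dimensional simple modules for the rational Cherednik algebras of type $G(r,p,n)$}
\author{Claude}
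\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the finite dimensional simple modules of the rational Cherednik algebras of type $G(r,p,n)$, $n\geq 3$, for all values of the parameters. More generally, we count the simple modules of category $\OO$ according to their supports. We also show that the finite dimensional simple modules of type $G(r,1,n)$ fixed by a shift of order $m$ have the same labels as the finite dimensional simple modules of an explicit Cherednik algebra of type $G(r/m,1,n/m)$.
\end{abstract}

\maketitle

\section{Introduction}

Fix a positive integer $n$ and a factorization $r=pd$ into positive integers. Write $\ex(u)=\exp(2\pi\sqrt{-1}\,u)$ and $\zeta=\ex(1/r)$. Let $\h=\C^n$ have basis $y_1,\dots,y_n$, with dual basis $x_1,\dots,x_n$. The group $W=G(r,1,n)$ is generated by $\BS_n$ and the elements $t_1,\dots,t_n$, where $t_a$ multiplies $x_a$ by $\zeta$ and fixes the other $x_b$. Let $\chi$ be the linear character of $W$ which is trivial on $\BS_n$ and sends each $t_a$ to $\zeta$. Then $G(r,p,n)=\ker\chi^d$.

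A \emph{parameter} is a family $c=(\kappa;(h_s)_{s\in\Z/r\Z})$ of complex numbers. It determines a central element
$$
\Omega_c=\sum_{w\in W}\omega_w w:=\kappa\sum_{a<b}\sum_{k=0}^{r-1}t_a^k\,(a,b)\,t_a^{-k}
+\sum_{a=1}^n\sum_{s\in\Z/r\Z}\sum_{k=0}^{r-1}h_s\zeta^{-sk}t_a^k
$$
of $\C W$. The rational Cherednik algebra $H_c(r,1,n)$ of \cite{EG} is the quotient of $T(\h\oplus\h^*)\rtimes W$ by the relations
$$
[x,x']=0,\quad [y,y']=0,\quad
[y,x]=\langle x,y\rangle+\sum_{w\in W}\omega_w\langle x-w(x),y\rangle\,w,
$$
for $x,x'\in\h^*$ and $y,y'\in\h$. Call $c$ \emph{$d$-periodic} if $h_{s+d}=h_s$ for all $s$. In that case $\Omega_c\in\C G(r,p,n)$, and $\h$, $\h^*$ and $G(r,p,n)$ generate the rational Cherednik algebra $H_c(r,p,n)$ of $G(r,p,n)$. For $n\geq 3$, every rational Cherednik algebra of $G(r,p,n)$ (at $t=1$) has this form. Our results hold for the algebras $H_c(r,p,n)$ with any $n\geq1$. The group $G(r,p,2)$ with $p$ even has one further parameter, which we do not consider.

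A basic problem is to count the finite dimensional simple modules of a rational Cherednik algebra and, more generally, the simple modules of its category $\OO$ \cite{GGOR} with a prescribed support. For symmetric groups this was done in \cite{BEG} and \cite{Wi}. For $G(r,1,n)$ the answer was conjectured by Etingof \cite{E} and proved by Shan and Vasserot \cite{SV}. For Coxeter groups see \cite{LS}. Losev \cite{Lo2} computed the support of each simple module of type $G(r,1,n)$ by means of two crystals, see also \cite{GN}.

Clifford theory (cf.\ \cite{Gr}) turns these results into an algorithm for any one group $G(r,p,n)$. To obtain a formula, one has to know the supports of those simple modules which split upon restriction. In type $D_n$, Shelley-Abrahamson and Sun \cite{SS} proved that such modules are never finite dimensional. The simple modules with full support correspond to the simple modules of the cyclotomic Hecke algebra, and for $\kappa\notin\Z$ these were counted by Hu \cite{Hu}. To our knowledge, the general case has remained open.

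In this paper we settle it. For a $d$-periodic parameter $c$ and a divisor $m$ of $p$, define a parameter for the groups $G(r/m,1,k)$ by
\begin{equation}\label{fold}
c^{(m)}:=\bigl(m\kappa;\,(mh_s)_{s\in\Z/(r/m)\Z}\bigr).
\end{equation}
We prove that the simple module $L_c(\mu,\dots,\mu)$, with $m$ copies of $\mu$, is finite dimensional if and only if $L_{c^{(m)}}(\mu)$ is (Theorem \ref{main2}). We compare the numbers of simple modules with the other supports in Theorem \ref{main1}. The formula for $G(r,p,n)$ is Theorem \ref{main3}.

The proofs take the case $p=1$ as known. They use the orbit Lie algebras of Fuchs, Schellekens and Schweigert \cite{FSS}. The technique of counting split simple modules of type $G(r,p,n)$ by means of these Lie algebras is due to Hu \cite{Hu}, who combined it with the results of \cite{NS} on crystals.

\section{Supports of simple modules and the Fock space}

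In this section $c$ is arbitrary. Let $\mathcal P_r(n)$ be the set of $r$-multipartitions $\lam=(\lam^{(s)})_{s\in\Z/r\Z}$ of $n$. Let $S^\lam$ be the corresponding simple $W$-module, where the component $\lam^{(s)}$ belongs to the eigenvalue $\zeta^s$ of the $t_a$. Its character is denoted by $\chi^\lam$. For a node $\gamma$ in row $a$ and column $b$ of $\lam^{(s)}$, put
$$
s(\gamma)=s,\qquad \ct(\gamma)=b-a,\qquad
\res(\gamma)=\kappa\ct(\gamma)+h_s-s/r\ \in\C/\Z .
$$
The element $\Omega_c$ acts on $S^\lam$ by the scalar
\begin{equation}\label{cfun}
c_\lam=r\sum_{\gamma\in\lam}\bigl(\kappa\ct(\gamma)+h_{s(\gamma)}\bigr).
\end{equation}
The Euler element $\mathrm{eu}=\sum_ax_ay_a+\Omega_c$ satisfies $[\mathrm{eu},x]=x$ and $[\mathrm{eu},y]=-y$. The standard module $\Delta_c(\lam)=\C[\h]\otimes S^\lam$ has a simple head $L_c(\lam)$. Its other composition factors $L_c(\nu)$ satisfy $c_\nu-c_\lam\in\Z_{>0}$.

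Let $\F=\bigoplus_n\F_n$ be the complex vector space with basis $\bigsqcup_n\mathcal P_r(n)$. We give it the bilinear form for which this basis is orthonormal. We identify $\F_n$ with the complexified Grothendieck group of $\OO$ by $\lam=[\Delta_c(\lam)]$. We also identify $\F$ with the $r$-th tensor power of the ring of symmetric functions, $\lam$ being a product of Schur functions. Let $p_k^{(s)}$ be multiplication by the $k$-th power sum in the factor $s$. It adds $k$-ribbons to $\lam^{(s)}$, with the usual signs.

Let $e\in\{1,2,\dots,\infty\}$ be the order of $\kappa$ in $\C/\Z$, and let $I\subset\C/\Z$ be the set of all residues. It is a finite union of cosets of $\Z\kappa$, which we call \emph{classes}. For $z\in I$, let $r_z$ be the number of $s$ with $h_s-s/r=z$ in $\C/\Z$. The \emph{degree} $\beta(\lam)\in\N^{(I)}$ of $\lam$ records the number of nodes of each residue, and $|\beta|=\sum_z\beta_z$. We call $\beta$ \emph{dominant} if
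\begin{equation}\label{dom}
d_z(\beta):=r_z-2\beta_z+\beta_{z+\kappa}+\beta_{z-\kappa}\geq0\qquad\text{for all $z\in I$.}
\end{equation}

If $e>1$, let $F_z$ and $E_z$ be the operators which add and remove a node of residue $z$ in all possible ways. They are adjoint to each other. They define an integrable action of a Lie algebra $\g$, which is a direct sum of one copy of $\widehat{\mathfrak{sl}}_e$ (or $\mathfrak{sl}_\infty$) for each class. The element $[E_z,F_z]$ acts in degree $\beta$ by $d_z(\beta)$. If $e=1$, put $\g=0$ and omit these operators.

If $e<\infty$, define for each class $C$ and each $a\geq 1$
$$
B_{a,C}=\sum_{s:\ h_s-s/r\in C}p^{(s)}_{ae}.
$$
This operator adds $a$ nodes of each residue in $C$. The $B_{a,C}$ and their adjoints $B^*_{a,C}$ generate a Heisenberg algebra of nonzero level for each class, and they commute with $\g$. Let $\mathcal B$ be the polynomial algebra on the $B_{a,C}$. If $e=\infty$, put $\mathcal B=\C$ and omit these operators.

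Let $\F^0$ be the common kernel of all $E_z$ and $B^*_{a,C}$. For dominant $\beta$, let $V(\beta)$ be the simple $\g$-module with highest weight $(d_z(\beta))_{z\in I}$. We grade it by $\N^{(I)}$, with the highest weight vector in degree $0$. Complete reducibility gives an isomorphism of graded spaces
\begin{equation}\label{dec}
\F\cong\bigoplus_{\beta\ \mathrm{dominant}}\F^0_\beta\otimes V(\beta)\otimes\mathcal B .
\end{equation}
Let $\F^{i,j}$ be the part of \eqref{dec} in which the second factor has total degree $i$ and the third has total degree $j$. Thus $\F^{0,0}=\F^0$.

\begin{dfn}
A pair $(i,j)$ of nonnegative integers with $i+j\leq n$ is \emph{admissible} if the following hold: $i=0$ when $e=1$; $j=0$ when $e=\infty$; and $e\mid j$ when $e<\infty$. For such a pair, let $X_{i,j}\subset\h$ be the union of the $W$-translates of the subspace of all points with $i$ arbitrary coordinates, followed by $j/e$ groups of $e$ equal coordinates, followed by $n-i-j$ zeros. A simple module of $\OO$ has \emph{type} $(i,j)$ if its support as a $\C[\h]$-module is $X_{i,j}$.
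\end{dfn}

We have $\dim X_{i,j}=i+j/e$. The modules of type $(0,0)$ are the finite dimensional ones. The known answer for $G(r,1,n)$ reads as follows.

\begin{thm}[\cite{Sh}, \cite{SV}, \cite{Lo1}, \cite{Lo2}]\label{known}
Every $L_c(\lam)$ has a type. The number of $\lam\in\mathcal P_r(n)$ for which $L_c(\lam)$ has type $(i,j)$ is $\dim\F_n^{i,j}$.
\end{thm}

For $\kappa\notin\Z$ this is the theorem of Shan and Vasserot, see \cite{Lo2} for arbitrary parameters and \cite{Wi} for $r=1$. We explain the case $\kappa\in\Z$. By \cite{Lo1}, the number of simple modules with a given support does not change when $\kappa$ is shifted by an integer, so we may take $\kappa=0$. Then $H_c(r,1,n)=H_c(r,1,1)^{\otimes n}\rtimes\BS_n$. The $s$-th simple module of $H_c(r,1,1)$ is finite dimensional if and only if $rh_s+k=rh_{s+k}$ for some integer $k>0$. So exactly one $s$ of each residue gives an infinite dimensional module. Therefore $L_c(\lam)$ has type $(0,j)$, where $j$ is the total size of the components of $\lam$ indexed by these $|I|$ values of $s$. This agrees with $\F\cong\F^0\otimes\mathcal B$.

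We need two further standard facts.

\begin{enumerate}
\item[(R1)] Each $[L_c(\lam)]$ is homogeneous of degree $\beta(\lam)$. Indeed, $\OO$ has the same blocks as the cyclotomic Hecke algebra \cite{GGOR}, and symmetric polynomials in the Jucys--Murphy elements separate the degrees (cf.\ \cite{Sh}).
\item[(R2)] For $b\in\h$ with stabilizer $W_b$, there is an exact functor $\Res_b$ from $\OO$ to the category $\OO$ of $W_b$ \cite[Section 3]{BE}. In the bases of standard modules, it induces the restriction of representations from $W$ to $W_b$. Near $b$, the support of $M$ is the product of the support of $\Res_bM$ with $\h^{W_b}$.
\end{enumerate}

\begin{prop}\label{filt}
Assume that $r\geq2$. For $a,b\geq 0$, let $A(a,b)\subset\F_n$ be spanned by the classes of the simple modules whose type $(i,j)$ satisfies $i\leq a$ and $i+j\leq b$. Then $A(a,b)$ is the orthogonal complement of the sum of all $\F_n^{i,j}$ with $i>a$ or $i+j>b$.
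\end{prop}

\begin{proof}
Let $L$ be simple of type $(i,j)$. Apply (R2) to the point $(0,\dots,0,1,\dots,1)$ with $k$ entries equal to $1$. Its stabilizer is $G(r,1,n-k)\times\BS_k$. Let $L_1\boxtimes L_2$ be a composition factor of $\Res L$, and let $(i_1,j_1)$ be the type of $L_1$. For a small generic point $u$ of the support of $L_1$, we have $(u,1,\dots,1)\in X_{i,j}$. Counting nonzero coordinates gives
$$
i_1+j_1\leq i+j-k .
$$
Suppose that $k=1$ and $e>1$. A point of $X_{i,j}$ has at most $i$ nonzero coordinates whose $r$-th power differs from the $r$-th powers of all the other coordinates. Hence $i_1\leq i-1$ in this case.

By the Murnaghan--Nakayama rule, evaluating the $\BS_k$-factor of $[\Res L]$ on a $k$-cycle gives $\sum_s(p_k^{(s)})^*[L]$. So this vector is a linear combination of the classes $[L_1]$. By (R1), so is each of its homogeneous components. For $k=1$ and $e>1$, these components are the vectors $E_z[L]$. If $e\mid k$, they are the vectors $B^*_{k/e,C}[L]$.

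It follows that $[L]$ is killed by every product of more than $i$ operators $E_z$. It is also killed by every product of operators $E_z$ and $B^*_{k/e,C}$ which removes more than $i+j$ nodes. By adjointness, $A(a,b)$ lies in the stated orthogonal complement. The two spaces have the same dimension by Theorem \ref{known}.
\end{proof}

\section{Graded characters and twining characters}

For $v=\sum_\lam v_\lam\lam\in\F_n$ and $w\in W$, define a meromorphic function of $u\in\C$ by
$$
\Phi_c(v;w,u)=\frac{\sum_\lam v_\lam\,\chi^\lam(w)\,\ex(uc_\lam)}{\det_{\h^*}(1-\ex(u)w)} .
$$
If $v=[M]$ and $u$ has positive imaginary part, this is the trace of $w\,\ex(u\cdot\mathrm{eu})$ on $M$. The \emph{colour} of a cycle of $w$ is the value of $\chi$ on it. A cycle of length $k$ and colour $\eta$ contributes the factor $1-\eta\,\ex(ku)$ to the denominator.

\begin{lem}\label{entire}
For $v\in\F_n$, the following are equivalent:
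\begin{enumerate}
\item $v$ is a linear combination of classes of finite dimensional simple modules;
\item $\Phi_c(v;w,u)$ is an entire function of $u$ for every $w\in W$;
\item $v\in\F^0$.
\end{enumerate}
\end{lem}

\begin{proof}
Clearly (1) implies (2). Assume (2), and fix $1\leq k\leq n$ and $l\in\Z$. Let $w$ be the product of an element $w_1\in G(r,1,n-k)$ and a $k$-cycle of colour $\zeta^{-l}$ on the last $k$ coordinates. The denominator of $\Phi_c(v;w,u)$ vanishes at $u=l/(kr)$, and hence so does the numerator.

The Murnaghan--Nakayama rule gives
$$
\chi^\lam(w)=\sum_{R}\sgn(R)\,\zeta^{-l\,s(R)}\,\chi^{\lam\setminus R}(w_1),
$$
where $R$ runs over the removable $k$-ribbons of $\lam$, and $s(R)$ is the component containing $R$. Let $z(R)$ be the residue of the node of $R$ with the smallest value of $\ct$. By \eqref{cfun},
$$
\zeta^{-l\,s(R)}\,\ex\bigl(u(c_\lam-c_{\lam\setminus R})\bigr)=\ex\bigl(l\,z(R)\bigr)\,\ex\bigl(l\kappa(k-1)/2\bigr).
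$$
The irreducible characters of $G(r,1,n-k)$ are linearly independent. So for every $\nu\in\mathcal P_r(n-k)$ and every $l\in\Z$,
$$
\sum_{R}\sgn(R)\,v_{\nu\cup R}\;\ex\bigl(l\,z(R)\bigr)=0,
$$
where $R$ now runs over the addable $k$-ribbons of $\nu$.

The functions $l\mapsto\ex(lz)$, for $z\in\C/\Z$, are also linearly independent. Hence $\sum_{z(R)=z}\sgn(R)v_{\nu\cup R}=0$ for each $z$. Taking $k=1$ gives $E_zv=0$. Taking $k=ae$ and summing over $z\in C$ gives $B^*_{a,C}v=0$. This proves (3).

Finally, the subspaces defined by (1) and (3) have the same dimension by Theorem \ref{known}. So (3) implies (1).
\end{proof}

From now on, $c$ is $d$-periodic. Fix a divisor $m$ of $p$, and put $\ell=r/m$ and $c'=c^{(m)}$. A prime marks the objects attached to $c'$, such as $\F'$, $I'$, $e'$, $V'(\beta')$ and $\mathcal B'$. Define $\tau$ on multipartitions, and linearly on $\F$, by
$$
(\tau\lam)^{(s)}=\lam^{(s+\ell)} .
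$$
The fixed points of $\tau$ are the multipartitions $\mu^{[m]}=(\mu,\dots,\mu)$, where $\mu$ is an $\ell$-multipartition. By \eqref{fold} and \eqref{cfun},
\begin{equation}\label{cfold}
c_{\mu^{[m]}}=m\,c'_\mu .
\end{equation}

Suppose that $n=mn'$. Let $w'\in G(\ell,1,n')$ have cycles of lengths $k_1,\dots,k_f$ and colours $\eta_1,\dots,\eta_f$. Choose $w\in W$ with cycles of lengths $mk_1,\dots,mk_f$ and the same colours, each cycle being the product of a power of one $t_a^m$ and a cycle in $\BS_n$. We call $w$ a \emph{lift} of $w'$. Then
\begin{equation}\label{detfold}
\det\bigl(1-\ex(u)w\bigr)=\det\bigl(1-\ex(mu)w'\bigr).
\end{equation}

The next lemma is a form of the classical formula for the split characters of $G(r,p,n)$ (cf.\ \cite{St}, \cite{MM}). We include a proof in our normalization.

\begin{lem}\label{diff}
For each $\mu\in\mathcal P_\ell(n')$ there is an operator $A_\mu$ on $S^{\mu^{[m]}}$ such that $A_\mu^m=1$ and $wA_\mu=\chi(w)^\ell A_\mu w$ for all $w\in W$, and such that
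$$
\tr(wA_\mu)=m^f\chi^\mu(w')
$$
whenever $w$ is a lift of an element $w'$ with $f$ cycles.
\end{lem}

\begin{proof}
Let $U=\bigoplus_{s\in\Z/r\Z}U_s$, where each $U_s$ is a copy of $\C^n$, and let $t$ act on $U_s$ by $\zeta^s$. Then $W$ acts on $U^{\otimes n}$, with $t_a$ acting as $t$ on the $a$-th factor. Schur--Weyl duality gives $U^{\otimes n}=\bigoplus_\lam S^\lam\otimes U_\lam$, where $U_\lam$ is the tensor product of the Schur modules of shapes $\lam^{(s)}$ for the groups $GL(U_s)$.

Let $\theta$ map each $U_s$ identically onto $U_{s+\ell}$, and put $\Theta=\theta^{\otimes n}$. Then $\Theta^m=1$ and $w\Theta=\chi(w)^\ell\Theta w$. The operator $\Theta$ permutes the summands $S^\lam\otimes U_\lam$, and preserves exactly those with $\lam$ of the form $\mu^{[m]}$. For such $\lam$, let $\Pi_\mu$ shift the $r$ tensor factors of $U_\lam$ by $\ell$ steps. Conjugation by $\Theta$ and by $1\otimes\Pi_\mu$ have the same effect on $\prod_sGL(U_s)$. By Schur's lemma, $\Theta=A_\mu\otimes\Pi_\mu$ on this summand, for an operator $A_\mu$ with the first two required properties.

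Let $g=(g_s)\in\prod_sGL(U_s)$ satisfy $g_{s+\ell}=g_s$. The trace of $\Pi_\mu g$ is the product of Schur functions $\mathsf s_\mu(g^m):=\prod_{s\in\Z/\ell\Z}\mathsf s_{\mu^{(s)}}(g_s^m)$. Therefore
$$
\tr(w\Theta g)=\sum_\mu\tr(wA_\mu)\,\mathsf s_\mu(g^m).
$$
On the other hand, $t^m$, $\theta$ and $g$ commute, and $\theta^m=1$. Computing the trace of a lift one cycle at a time, we get
$$
\tr(w\Theta g)=\prod_{a=1}^f\Bigl(m\sum_{s\in\Z/\ell\Z}\eta_a^s\tr\bigl(g_s^{mk_a}\bigr)\Bigr)
=m^f\sum_\mu\chi^\mu(w')\,\mathsf s_\mu(g^m).
$$
The last equality is the Frobenius formula for $G(\ell,1,n')$. The functions $\mathsf s_\mu(g^m)$ are linearly independent, and the lemma follows.
\end{proof}

We now consider the action of $\tau$ on \eqref{dec}. Since $\tau$ adds $1/m$ to every residue,
$$
\tau F_z\tau^{-1}=F_{z+1/m},\qquad \tau B_{a,C}\tau^{-1}=B_{a,C+1/m},
$$
and similarly for the adjoint operators. Thus $\tau$ preserves each $\F^{i,j}_n$.

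Multiplication by $m$ maps $I$ onto $I'$, and its fibres are the orbits of $\tau$. So the $\tau$-invariant degrees $\beta$ correspond bijectively to the degrees $\beta'\in\N^{(I')}$, by the rule $\beta'_{mz}=\beta_z$. We have $|\beta|=m|\beta'|$, and the degree of $\mu^{[m]}$ corresponds to the degree of $\mu$. Moreover $r_z=r'_{mz}$, whence
\begin{equation}\label{domfold}
d_z(\beta)=d'_{mz}(\beta').
\end{equation}
In particular, $\beta$ is dominant if and only if $\beta'$ is. In that case $\tau$ acts on $V(\beta)$ by fixing the highest weight vector and permuting the $F_z$. On the summand of \eqref{dec} indexed by $\beta$, it acts diagonally on the three factors.

For a graded space $M$ with a compatible action of $\tau$, define the \emph{twining character}
$$
\ch^\tau M=\sum_{\tau\beta=\beta}\tr(\tau\mid M_\beta)\,X^{\beta'} .
$$
For a space $M'$ graded by $\N^{(I')}$, put $\ch M'=\sum_{\beta'}\dim M'_{\beta'}X^{\beta'}$.

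\begin{lem}\label{twine}
We have $\ch^\tau\F=\ch\F'$ and $\ch^\tau\mathcal B=\ch\mathcal B'$. For every $\tau$-invariant dominant $\beta$, we have $\ch^\tau V(\beta)=\ch V'(\beta')$.
\end{lem}

\begin{proof}
The first equality counts the multipartitions $\mu^{[m]}$. For the second, note that $\tau$ permutes the monomials of $\mathcal B$. The classes $C$ lying over a given class $C'\subset I'$ form a single orbit. So the fixed monomials are the monomials in the products $\prod_{C\mapsto C'}B_{a,C}$, and the degree of such a product corresponds to that of $B'_{a,C'}$.

The third equality is trivial if $e=1$. Otherwise $V(\beta)$ is a tensor product with one factor for each class, and $\tau$ permutes the factors. An orbit of $k$ classes contributes the twining character of $\tau^k$ on one of its factors. If $e=\infty$, then $k=m$, so $\tau^k=1$ and the assertion follows from \eqref{domfold}.

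Let $1<e<\infty$, and put $g=\gcd(e,m)$. Then $k=m/g$ and $e'=e/g$, and $\tau^k$ is a rotation of order $g$ of the Dynkin diagram of $\widehat{\mathfrak{sl}}_e$. Let $V$ be the corresponding factor of $V(\beta)$, with highest weight $\Lambda$.

\smallskip
\noindent\emph{Case 1.} $e'>1$. We apply the twining character formula of \cite{FSS}, with the same orbit Lie algebra as in \cite[Section 5]{Hu}. It states that the twining character of $V$ is the character of the simple $\widehat{\mathfrak{sl}}_{e'}$-module whose highest weight has, at each orbit of vertices, the common label of $\Lambda$ on that orbit. Here the sum of the simple roots in an orbit corresponds to a simple root of $\widehat{\mathfrak{sl}}_{e'}$. By \eqref{domfold}, this is the assertion.

\smallskip
\noindent\emph{Case 2.} $e'=1$. We must show that the twining character of $V$ is $1$. Let $\mathfrak n$ be the negative nilpotent subalgebra of $\widehat{\mathfrak{sl}}_e$. By \cite{GL}, the homology $H_*(\mathfrak n,V)$ has one line in each degree $\Lambda+\rho-w(\Lambda+\rho)$, where $w$ runs over the affine Weyl group. A degree invariant under the rotation has the form $a\delta$, where $\delta$ is the null root. Now $\Lambda+\rho-a\delta$ and $\Lambda+\rho$ have the same norm only when $a=0$, and then $w=1$. So the Euler--Poincar\'e principle gives
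$$
\ch^{\tau^k}V\cdot\sum_{b\geq 0}(-1)^b\ch^{\tau^k}\textstyle\bigwedge^b\mathfrak n=1 .
$$
The same identity for the trivial module shows that the second factor is $1$. Hence so is the first.
\end{proof}

\section{A description of the $\tau$-stable simple modules}

The algebra $H_c(r,1,n)$ has an automorphism which fixes $\h$ and $\h^*$ and sends each $w\in W$ to $\chi(w)^{-\ell}w$. Twisting by it sends $\Delta_c(\lam)$ to $\Delta_c(\tau\lam)$ and $L_c(\lam)$ to $L_c(\tau\lam)$, and it preserves supports. Thus $\tau[L_c(\lam)]=[L_c(\tau\lam)]$ in $\F$, and the $\tau$-stable simple modules are the $L_c(\mu^{[m]})$.

We can now state two of our main results. In both, $c$ is any $d$-periodic parameter, $m$ divides $p$, and $n=mn'$.

\begin{thm}\label{main1}
The type of each $L_c(\mu^{[m]})$ has the form $(mi,mj)$. For all $i$ and $j$, the number of $\mu\in\mathcal P_{r/m}(n')$ such that $L_c(\mu^{[m]})$ has type $(mi,mj)$ equals the number of $\mu\in\mathcal P_{r/m}(n')$ such that $L_{c^{(m)}}(\mu)$ has type $(i,j)$.
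\end{thm}

\begin{thm}\label{main2}
Let $\mu\in\mathcal P_{r/m}(n')$. The $H_c(r,1,n)$-module $L_c(\mu^{[m]})$ is finite dimensional if and only if the $H_{c^{(m)}}(r/m,1,n')$-module $L_{c^{(m)}}(\mu)$ is finite dimensional.
\end{thm}

Both statements are trivial for $m=1$. So we assume that $m\geq2$, and hence $r\geq2$.

\begin{lem}\label{trace}
The number of $\tau$-stable simple $H_c(r,1,n)$-modules of type $(i,j)$ is $\tr(\tau\mid\F_n^{i,j})$.
\end{lem}

\begin{proof}
The operator $\tau$ permutes the basis of $A(a,b)$ formed by the classes of simple modules. So $\tr(\tau\mid A(a,b))$ counts the $\tau$-stable simple modules with $i\leq a$ and $i+j\leq b$.

Since $\tau$ preserves the bilinear form, Proposition \ref{filt} identifies $A(a,b)$, as a representation of $\langle\tau\rangle$, with the dual of the sum of the $\F_n^{i,j}$ with $i\leq a$ and $i+j\leq b$. The traces of $\tau$ on these two spaces are complex conjugate, and the first is an integer, so they are equal. Inclusion and exclusion in $a$ and $b$ completes the proof.
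\end{proof}

\noindent\textbf{Proof of Theorem \ref{main1}.}
Take twining characters in \eqref{dec}. Only the $\tau$-invariant $\beta$ contribute. By Lemma \ref{twine},
$$
\ch\F'=\sum_{\beta'\ \mathrm{dominant}}\tr(\tau\mid\F^0_\beta)\,X^{\beta'}\ch V'(\beta')\,\ch\mathcal B' .
$$
The decomposition \eqref{dec} for $c'$ gives the same identity with $\dim(\F')^0_{\beta'}$ in place of $\tr(\tau\mid\F^0_\beta)$. Each series $\ch V'(\beta')\ch\mathcal B'$ has constant term $1$. So induction on $|\beta'|$ shows that
$$
\tr(\tau\mid\F^0_\beta)=\dim(\F')^0_{\beta'} .
$$
Thus the twining character of each of the three factors in \eqref{dec} is the character of the corresponding factor for $c'$. Since $|\beta|=m|\beta'|$, the trace of $\tau$ on $\F_n^{i,j}$ is zero unless $m$ divides both $i$ and $j$, and
$$
\tr\bigl(\tau\mid\F_n^{mi,mj}\bigr)=\dim(\F')^{i,j}_{n'} .
$$
The theorem now follows from Lemma \ref{trace} and from Theorem \ref{known} for $c'$. \qed

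\medskip
\noindent\textbf{Proof of Theorem \ref{main2}.}
By Theorem \ref{main1} with $i=j=0$, the two conditions hold for the same number of $\mu$. It is therefore enough to show that the first implies the second.

Let $\widetilde H$ be the crossed product obtained from $H_c(r,1,n)$ by adjoining an element $A$ of order $m$ which commutes with $\h$ and $\h^*$ and satisfies $wA=\chi(w)^\ell Aw$ for $w\in W$. Let $\mathcal A$ be the subalgebra generated by $W$ and $A$. It is finite dimensional and semisimple, $\Omega_c$ is central in it, and
$$
\widetilde H=\C[\h]\otimes\mathcal A\otimes\C[\h^*].
$$
Each simple $\mathcal A$-module $S$ has a standard module $\widetilde\Delta(S)=\C[\h]\otimes S$, which has finite length and a simple head $\widetilde L(S)$. Let $c_S$ be the scalar by which $\Omega_c$ acts on $S$. The grading by $\mathrm{eu}$ shows that the other composition factors $\widetilde L(T)$ of $\widetilde\Delta(S)$ satisfy $c_T-c_S\in\Z_{>0}$. Hence there are integers $a_T$ with
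\begin{equation}\label{tri}
[\widetilde L(S)]=[\widetilde\Delta(S)]+\sum_{c_T-c_S\in\Z_{>0}}a_T[\widetilde\Delta(T)].
\end{equation}

Let $T$ be a simple $\mathcal A$-module. The element $A$ permutes its $W$-isotypic components transitively. If there is more than one of them, then $\tr(wA\mid T)=0$ for all $w\in W$. Otherwise $T=S^{\nu^{[m]}}\otimes T_0$ for some $\nu$ and some multiplicity space $T_0$. By Schur's lemma, $A$ acts as $A_\nu\otimes A_0$ with $A_0^m=1$. Since $T$ is simple, $\dim T_0=1$. So $A$ acts as a root of unity times $A_\nu$.

Now take $S=S^{\mu^{[m]}}$, with $A$ acting as $A_\mu$. The maximal proper $H_c(r,1,n)$-submodule of $\widetilde\Delta(S)$ is stable under $A$. Hence $\widetilde L(S)$ restricts to $L_c(\mu^{[m]})$.

Let $w'\in G(\ell,1,n')$ have $f$ cycles, and let $w$ be a lift of $w'$. Since $A$ commutes with $\C[\h]$, for $u$ with positive imaginary part we have
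$$
\tr\bigl(wA\,\ex(u\cdot\mathrm{eu})\mid\widetilde\Delta(T)\bigr)
=\frac{\tr(wA\mid T)\,\ex(uc_T)}{\det_{\h^*}(1-\ex(u)w)} .
$$
Combining this with \eqref{tri}, \eqref{cfold}, \eqref{detfold} and Lemma \ref{diff}, we obtain
\begin{equation}\label{key}
\tr\bigl(wA\,\ex(u\cdot\mathrm{eu})\mid L_c(\mu^{[m]})\bigr)=m^f\,\Phi_{c'}(v;w',mu).
\end{equation}
Here $v\in\F'_{n'}$ does not depend on $w'$, and it has the form
$$
v=\mu+\sum_{c'_\nu-c'_\mu\in\mathbb Q_{>0}}b_\nu\,\nu,\qquad b_\nu\in\C .
$$
The module $L_{c'}(\mu)$ occurs once in $\Delta_{c'}(\mu)$, and it does not occur in $\Delta_{c'}(\nu)$ when $c'_\nu-c'_\mu\in\mathbb Q_{>0}$. So when $v$ is written in the basis of simple modules, the coefficient of $[L_{c'}(\mu)]$ is $1$.

Suppose that $L_c(\mu^{[m]})$ is finite dimensional. Then the left side of \eqref{key} is an entire function of $u$, for every $w'$. By Lemma \ref{entire} for $c'$, only finite dimensional simple modules occur in $v$. Hence $L_{c'}(\mu)$ is finite dimensional. \qed

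\section{Explicit formulas for type $G(r,p,n)$}

Let $\sigma$ be the shift $(\sigma\lam)^{(s)}=\lam^{(s+d)}$, which generates a cyclic group of order $p$. Let $m(\lam)$ be the order of the stabilizer of $\lam$ in this group. The following consequence of Clifford theory is well known (cf.\ \cite{Gr}).

\begin{lem}\label{cliff}
The restriction of $L_c(\lam)$ to $H_c(r,p,n)$ is a direct sum of $m(\lam)$ pairwise non-isomorphic simple modules, which are permuted transitively by $t_1$. As $\lam$ runs over representatives of the $\langle\sigma\rangle$-orbits on $\mathcal P_r(n)$, each simple module in the category $\OO$ of $H_c(r,p,n)$ occurs exactly once.
\end{lem}

\begin{proof}
The same statements hold for the restrictions of the $S^\lam$ to $G(r,p,n)$ \cite{St}. If $S^\lam=\bigoplus_kS^{\lam,k}$ is this restriction, then $\Delta_c(\lam)$ restricts to the direct sum of the standard modules of the $S^{\lam,k}$. The radical of a standard module consists of the vectors $v$ such that every element of $\C[\h^*]v$ has zero component in the lowest degree. This description does not involve the group. So $L_c(\lam)$ restricts to the direct sum of the simple heads.
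\end{proof}

We give each summand of $L_c(\lam)$ the type $(i,j)$ of $L_c(\lam)$. Equivalently, $X_{i,j}$ is the union of the $G(r,1,n)$-translates of its support. The support therefore has dimension $i+j/e$. Let $N_c^{i,j}(r,p,n)$ be the number of simple modules of type $(i,j)$ in the category $\OO$ of $H_c(r,p,n)$. It is zero if $(i,j)$ is not admissible. Thus $N_c^{0,0}(r,p,n)$ is the number of finite dimensional simple modules.

Let $J_2(m)=m^2\prod_{q\mid m}(1-q^{-2})$ be the Jordan totient, where $q$ runs over primes. Our last main result is the following.

\begin{thm}\label{main3}
For every $d$-periodic parameter $c$, every $n\geq1$ and all $i,j\geq0$,
$$
N_c^{i,j}(r,p,n)=\frac1p\sum_{m\mid\gcd(p,n,i,j)}J_2(m)\;N_{c^{(m)}}^{\,i/m,\;j/m}\Bigl(\frac rm,1,\frac nm\Bigr).
$$
In particular, the number of finite dimensional simple $H_c(r,p,n)$-modules is
$$
\frac1p\sum_{m\mid\gcd(p,n)}J_2(m)\;N^{0,0}_{c^{(m)}}\Bigl(\frac rm,1,\frac nm\Bigr).
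$$
\end{thm}

\begin{proof}
The orbit of $\lam$ has $p/m(\lam)$ elements. By Lemma \ref{cliff},
$$
N_c^{i,j}(r,p,n)=\frac1p\sum_\lam m(\lam)^2=\frac1p\sum_\lam\ \sum_{m\mid m(\lam)}J_2(m),
$$
where $\lam$ runs over the elements of $\mathcal P_r(n)$ for which $L_c(\lam)$ has type $(i,j)$. A divisor $m$ of $p$ divides $m(\lam)$ if and only if $\lam=\mu^{[m]}$ for some $\mu$, and this forces $m\mid n$. Now interchange the two sums and apply Theorem \ref{main1}.
\end{proof}

For $e>1$ and $(i,j)=(n,0)$, we recover the number of simple modules of the complex Hecke algebra of type $G(r,p,n)$, which was found in \cite{Hu}.

Every term on the right in Theorem \ref{main3} is given by Theorem \ref{known}. For finite dimensional modules it can be computed from the formula
$$
N^{0,0}_c(r,1,n)=\sum_{\substack{\beta\ \mathrm{dominant}\\ |\beta|=n}}[X^\beta]\;
\Bigl(\sum_\lam X^{\beta(\lam)}\Bigr)\prod_{z\in I}\prod_{k\geq1}\bigl(1-X_zX_{z+\kappa}\cdots X_{z+(k-1)\kappa}\bigr),
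$$
where $[X^\beta]$ extracts a coefficient and $\lam$ runs over all $r$-multipartitions. Indeed, the double product is the Weyl--Kac denominator of $\g$ divided by $\ch\mathcal B$. The formula then follows from \eqref{dec}, because only the identity of the Weyl group contributes a dominant degree to a Weyl--Kac numerator.

We end with two special cases.

\begin{cor}
Suppose that $\kappa\in\Z$. Let $a$ be the number of distinct elements $h_s-s/r$ of $\C/\Z$. For $n\geq1$, the number of finite dimensional simple $H_c(r,p,n)$-modules is the coefficient of $X^n$ in
$$
\frac1p\sum_{m\mid p}J_2(m)\prod_{k\geq1}\bigl(1-X^{mk}\bigr)^{-(r-a)/m}.
$$
\end{cor}

\begin{proof}
Here $\F\cong\F^0\otimes\mathcal B$, so $\sum_n\dim\F^0_nX^n=\prod_k(1-X^k)^{-(r-a)}$. Passing from $c$ to $c^{(m)}$ divides both $r$ and $a$ by $m$. Now apply Theorem \ref{main3}.
\end{proof}

\begin{cor}\label{last}
Suppose that $p=r$ and $n\geq 1$. For every partition $\mu$ with $r|\mu|=n$, the module $L_c(\mu,\dots,\mu)$ is infinite dimensional. If $r$ is prime, then every finite dimensional simple $H_c(r,1,n)$-module remains simple over $H_c(r,r,n)$, and
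$$
N_c^{0,0}(r,r,n)=\tfrac1r\,N_c^{0,0}(r,1,n).
$$
\end{cor}

\begin{proof}
In $H_{c'}(1,1,n')$ with $n'\geq1$, we have $[\sum_ay_a,\sum_ax_a]=n'$. Taking traces shows that this algebra has no nonzero finite dimensional module. Now apply Theorem \ref{main2} with $m=r$, and then Lemma \ref{cliff}.
\end{proof}

For $r=2$ this is the theorem of \cite{SS}. The second assertion can fail when $r$ is composite. For example, let $r=p=n=4$, $m=2$, $\kappa=-1/4$ and $h_s=0$ for all $s$. Then $c^{(2)}=(-1/2;0,0)$. The defining relations show that the trivial representation of $G(2,1,2)$ is an $H_{c^{(2)}}(2,1,2)$-module on which $\h$ and $\h^*$ act by zero. By Theorem \ref{main2}, the module $L_c((2),\emptyset,(2),\emptyset)$ is finite dimensional. By Lemma \ref{cliff}, it splits into two simple $H_c(4,4,4)$-modules.

\end{document}
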